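\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,bm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\xb{{\bm x}}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\rem}{rem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A Nullstellensatz of linear degree for smooth algebraic sets of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the degree that linear algebra has to reach in order to find
the equations of a smooth affine algebraic set. No assumption is made
on its dimension, or on its points at infinity.

Let $F=(f_1,\dots,f_p)$ be polynomials of degree at most $d$ over a
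field of characteristic zero, whose Jacobian matrix has rank $p$ at
all their common zeros. Writing an element of degree $k$ of
$\langle F\rangle$ as a combination of the $f_i$'s may require a
degree exponential in $p$. We prove that Gaussian elimination on
Macaulay matrices, with degree falls fed back, nevertheless produces
every such element in degree $\max(k,d)+(p-1)d$. For smooth sets
given by any number of equations in $n$ variables, over any field,
the excess degree is $O(n^2d)$. For arbitrary ideals, we obtain a
Brian\c{c}on--Skoda theorem with no exponential term, and we show
that moment matrices of order linear in $k$ and $nd$ detect all
elements of degree $k$ of the radical. Smoothness cannot be dropped
from the first two statements: for some prime Cohen--Macaulay ideals,
the required degree is exponential.
\end{abstract}

\section{Introduction}

\paragraph*{Background and problem statement.}
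Many algorithms in complex and real algebraic geometry come down to
finding the polynomials of a given degree in an ideal. Their cost is
governed by the largest degree met along the way.

Let $\K$ be a field, let $F=(f_1,\dots,f_p)$ be polynomials of degree
at most $d\ge 1$ in $R=\K[X_1,\dots,X_n]$, and let $I=\langle
F\rangle$. We write $V$ for the zero-set of $F$ over an algebraic
closure of $\K$. We are mainly interested in the situation considered
by Elliott, Giesbrecht and Schost~\cite{EGS} for the computation of
real sample points, where the Jacobian matrix $\jac(F)$ has rank $p$
at every point of $V$. This condition holds for their input, and in
generic coordinates it holds as well for the Lagrange systems by
which they describe polar varieties.

The classical approach is to bound the degrees in an identity
\begin{equation}\label{eq:static}
g=a_1f_1+\cdots+a_pf_p,
\end{equation}
for $g$ of degree $k$ in $I$. In general, these degrees are doubly
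exponential in $n$~\cite{MM82}. For complete intersections, they are
at most about $k+d^p$~\cite{DFGS91}, and the exponential term is
needed already for $g=1$~\cite{Br87,Ko88}. A term of this kind is
present in the effective Nullstellens\"atze
of~\cite{EL99,Hi01,DKS13}, the last of which is the one used
in~\cite{EGS}. Solving~\eqref{eq:static} as a linear system thus
involves $d^{O(pn)}$ unknowns, even for $k\le d$.

Gr\"obner basis algorithms proceed differently. When a linear
combination turns out to have smaller degree than its terms, they
treat it as a new equation and multiply it by the variables again.
Such an event is called a {\em degree fall}, and it is natural to ask
how much is gained in this way. Bounds linear in $nd$ are known when
the homogenized equations have finitely many projective
zeros~\cite{La83}, or when they define a smooth projective variety in
characteristic zero~\cite{BaMu93,BEL91,EHL22}. For affine systems,
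the estimates in~\cite{CG23,Sa23} involve the regularity of the
homogenized equations, or that of their forms of highest degree.

Smoothness of $V$ says nothing about these invariants. Indeed, for
arbitrary forms $h_1,\dots,h_p$ of degree at least two, the equations
$Y_i-h_i(X_1,\dots,X_n)$ satisfy the Jacobian condition, and their
forms of highest degree are the $h_i$'s, up to sign. In this paper,
we show that degree falls remove the exponential term all the same.

\paragraph*{Data structures.}
Let $R_D$ be the space of polynomials of degree at most $D$. We say
that a subspace $E$ of $R_D$ is {\em closed in degree $D$} if
\[
h\in E \ \text{ and }\ \deg(h)<D \quad\Longrightarrow\quad
X_1h,\dots,X_nh\in E.
\]
Equivalently, $ah$ is in $E$ whenever $h$ is in $E$, $a$ is in $R$
and $\deg(ah)\le D$.

For $D\ge d$, we let $E_D(F)$ be the smallest space closed in degree
$D$ that contains $f_1,\dots,f_p$. It is contained in $I$, and we
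represent it by a basis in echelon form. This is the space used
in~\cite{HKY15,CG23} to study degree falls. In proof complexity, it
is the set of polynomials that have a derivation of degree at most
$D$ in the {\em polynomial calculus} of~\cite{CEI96}, taken without
Boolean axioms.

\paragraph*{Main result.}
Our main theorem bounds the degree $D$ for which $E_D(F)$ contains
all elements of $I$ of degree at most $k$. The precise meaning of
smoothness is recalled in the next section.

\begin{theorem}\label{theo:main}
  Let $F=(f_1,\dots,f_p)$ be in $R_d^p$ and let $k\ge d$. Suppose
  that one of the following holds.
  \begin{enumerate}
  \item The field $\K$ has characteristic zero, $\jac(F)$ has rank
    $p$ at all points of $V$, and
    \[ D=k+(p-1)d. \]
  \item The field $\K$ is arbitrary, $F$ is smooth of codimension at
    most $c$, with $c\ge 1$, and
    \[ D=k+(n+1)cd. \]
  \end{enumerate}
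  Then $I\cap R_k=E_D(F)\cap R_k$. A basis of this space can be
  computed deterministically using $O((p+nN)N^2)$ operations in $\K$,
  where $N=\binom{n+D}{n}$.
\end{theorem}

In the first case, the excess $D-k$ depends neither on $k$ nor on the
number of variables, and the order of magnitude $pd$ cannot be
improved (Remark~\ref{rk:sharp}). For $k=d$ and $p\le n$, the number
$N$ of columns is at most $(e(d+1))^n$, instead of $d^{O(pn)}$.
Applied to Lagrange systems, the theorem gives the equations of
generic polar varieties, in all dimensions
(Corollary~\ref{coro:polar}).

The next two results make no assumption on $F$. In all that follows,
we write
\[ \mu=\min(p,n+1), \]
and $\overline J$ denotes the integral closure of an ideal $J$.
Hickel~\cite{Hi01} proved that for $g$ of degree $k$ in $\overline
I$, the power $g^\mu$ has a representation~\eqref{eq:static} of
degree at most about $\mu(k+d^n)$. With degree falls, the second term
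disappears.

\begin{theorem}\label{theo:BS}
  Let $\K$ be any field and let $F$ be in $R_d^p$. For all $D\ge\mu
  d$, the space $E_D(F)$ contains $\overline{I^\mu}\cap R_D$.
\end{theorem}

Over the reals, Lasserre, Laurent and Rostalski~\cite{LLR08} compute
equations of $V\cap\R^n$ from the kernels of positive semidefinite
moment matrices. We show that the whole complex radical is found in
this way at an order that is linear in $k$ and $\mu d$.

\begin{theorem}\label{theo:moment}
  Suppose that $\K=\R$, let $F$ be in $R_d^p$, and let $t>2k+\mu d$.
  Let $L$ be a linear form on $R_{2t}$ such that $L(h^2)\ge 0$ for
  all $h$ in $R_t$, and $L(f_i^2)=0$ for all $i$. Then $L(g^2)=0$ for
  all $g$ in $\sqrt I\cap R_k$.
\end{theorem}

In particular, when $V\cap\R^n$ is Zariski dense in $V$, a single
semidefinite feasibility problem of order $t$ determines all
equations of degree at most $k$ of $V\cap\R^n$, whatever its
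dimension and singularities (Corollary~\ref{coro:real}). By contrast,
identities of the real Nullstellensatz may require exponential
degree, even when $V$ is empty~\cite{GV02}.

Our last result shows that Theorem~\ref{theo:main} does not extend to
all radical ideals. The example has many equations, but the second
bound in that theorem does not depend on their number.

\begin{theorem}\label{theo:lower}
  Let $\K$ be algebraically closed. For every $m\ge 2$, there exist
  polynomials $F$ of degree at most $m+1$ in $3m+1$ variables that
  generate a prime Cohen--Macaulay ideal $I$, and a polynomial $g$ of
  degree $m$ in $I$, such that $g\notin E_D(F)$ for $D<m+2^{m-1}$.
\end{theorem}

The upper bounds all rest on one observation. We start from an
identity such as~\eqref{eq:static}, whose degree $B$ we do not try to
control, and we move to positive characteristic. For $q$ a power of
the characteristic, a space closed in degree $D$ has a ``Frobenius
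power'' in which one may multiply up to degree $qD+q-1$. When $q>B$,
the margin $q-1$ leaves room for one use of the identity. We then use
it many times in succession, each time to exchange a few factors in a
long product. The degree returns to about $qD$ after each exchange,
so $B$ does not appear in the result.

Several ingredients are classical. The pigeonhole argument that
starts our inductions is that of Hochster and Huneke's proof of the
Brian\c{c}on--Skoda theorem~\cite{HH90}. The fact that Frobenius roots
divide degrees by $q$ was exploited by Blickle, Musta\c{t}\u{a} and
Smith~\cite{BMS08} for test ideals; these are the counterparts of the
multiplier ideals that Ein and Lazarsfeld~\cite{EL99} applied to the
Nullstellensatz. Differential operators are used to lower exponents
modulo a prime in~\cite{MTW05}, and the local computation in
Subsection~\ref{ssec:general} comes from Fedder's
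criterion~\cite{Fe83}.

\paragraph*{Further work.}
Our cost estimates count operations in $\K$, and they do not improve
the bit complexity of finding real sample points given
in~\cite{EGS}. When one only has to decide whether a given polynomial
vanishes on $V$, randomized geometric methods such as~\cite{GLS01}
already have a cost $d^{O(n)}$; the point here is the degree bound,
which applies to plain Gaussian elimination. We do not know whether
the first part of Theorem~\ref{theo:main} holds for all complete
intersections, nor whether the factor $n+1$ is needed in the second
part.

\paragraph*{Outline.}
Section~\ref{sec:prelim} collects basic facts on closed spaces and
their reduction modulo a prime, and Section~\ref{sec:frob} introduces
their Frobenius powers. Theorems~\ref{theo:BS} and~\ref{theo:moment}
are proved in Section~\ref{sec:arbitrary}. Section~\ref{sec:smooth}
establishes the degree bounds for smooth sets, and
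Section~\ref{sec:singular} deals with singular ones. The algorithm is
given in Section~\ref{sec:algo}, which completes the proof of
Theorem~\ref{theo:main} and applies it to polar varieties.

\section{Preliminaries}\label{sec:prelim}

For a sequence $Q=(Q_1,\dots,Q_s)$ and $\nu$ in $\mathbb N^s$, we
write $Q^\nu=Q_1^{\nu_1}\cdots Q_s^{\nu_s}$ and
$|\nu|=\nu_1+\cdots+\nu_s$. The $i$-th unit vector is written $\bm
e_i$.

\paragraph*{Smoothness.}
We say that $F$ is {\em smooth of codimension at most $c$} if the
following holds over the algebraic closure of $\K$: for every $\xb$
in $V$, the ideal $I$ is generated in the local ring at $\xb$ by at
most $c$ of the $f_i$'s, whose gradients at $\xb$ are linearly
independent. By the Jacobian criterion, this means that $I$ is
radical over the algebraic closure, that $V$ is smooth, and that all
its components have codimension at most $c$.

\paragraph*{Integral closure.}
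A polynomial $g$ is {\em integral} over an ideal $J$ if it satisfies
an equation $g^r=b_1g^{r-1}+\cdots+b_r$, with $r\ge1$ and $b_i$ in
$J^i$. These polynomials form an ideal $\overline J$, which lies
between $J$ and $\sqrt J$. If $J\subset I\subset\overline J$, then
$\overline{I^s}=\overline{J^s}$ for all $s$; see~\cite[Chapter~1]{HS06}.

\begin{lemma}\label{lem:reduction}
  If $\K$ is infinite, there exist $\K$-linear combinations
  $Q=(Q_1,\dots,Q_\mu)$ of $f_1,\dots,f_p$ such that
  $I\subset\overline{\langle Q\rangle}$.
\end{lemma}
\begin{proof}
  Let $T$ be a new variable. The algebra $\K[f_1T,\dots,f_pT]$,
  graded by the degree in $T$, is generated in degree one and has
  dimension at most $\mu$. By graded Noether normalization, it is
  integral over $\K[Q_1T,\dots,Q_\mu T]$, for suitable linear
  combinations $Q_j$. Setting $T=1$ in a homogeneous equation of
  integral dependence for $f_iT$ shows that $f_i$ is integral over
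  $\langle Q\rangle$.
\end{proof}

\paragraph*{Echelon bases.}
Fix a monomial order that refines the degree. A subspace $E$ of $R_D$
has a unique basis in reduced echelon form. The leading monomials of
its elements are the {\em pivots} of $E$, and for any $j$, the basis
elements of degree at most $j$ span $E\cap R_j$.

For $h$ in $R_D$, let $\rem(h)$ be obtained by subtracting from $h$
each basis element, multiplied by the coefficient in $h$ of the
corresponding pivot. Then $h$ is in $E$ if and only if $\rem(h)=0$.
Thus, $E$ is closed in degree $D$ if and only if $\rem(X_jw)=0$ for
all $j$ and all basis elements $w$ of degree less than $D$.

These conditions are not affected by an extension of $\K$. Hence, to
prove that a polynomial belongs to a closed space, we may always
replace $\K$ by its algebraic closure.

\paragraph*{Quotients.}
Let $E$ be closed in degree $D$, let $g$ be in $R_k$ and let $j\le
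D-k$. It follows from the definition that
\[ (E:g)_j=\{h\in R_j \mid gh\in E\} \]
is closed in degree $j$, and that it contains $E\cap R_j$.

\paragraph*{Reduction modulo a prime.}
The following lemma transfers a potential counterexample from
characteristic zero to a finite field.

\begin{lemma}\label{lem:modp}
  Suppose that $\K$ has characteristic zero. Let $E$ be closed in
  degree $D$, let $\mathcal S$ be a finite subset of $R$, let
  $\gamma$ be non-zero in $\K$, and let $B$ be a positive integer.
  There exist a subring $A$ of $\K$, containing $\gamma$ and the
  coefficients of both $\mathcal S$ and the reduced echelon basis of
  $E$, and a homomorphism $a\mapsto\tilde a$ from $A$ to a finite
  field of characteristic greater than $B$, such that
  \begin{itemize}
  \item $\tilde\gamma$ is non-zero;
  \item the image of the basis of $E$ spans a space $\tilde E$ that
    is closed in degree $D$ and has the same pivots as $E$;
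  \item for $h$ in $\mathcal S\cap R_D$, we have $\tilde h\in\tilde
    E$ if and only if $h\in E$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $A$ be the ring generated by all these coefficients, by
  $\gamma$, $1/\gamma$ and $1/B!$, and by the inverses of the
  non-zero coefficients of $\rem(h)$, for $h$ in $\mathcal S\cap
  R_D$. Since $A$ is finitely generated over $\mathbb Z$, its
  quotient by a maximal ideal is a finite field, in which $B!$ is
  invertible. The image of the basis of $E$ is still in reduced
  echelon form, with the same pivots, and $\rem$ commutes with the
  reduction. All claims follow.
\end{proof}

Polynomial identities between elements of $\mathcal S$, and upper
bounds on their degrees, are preserved by this reduction.

\section{Frobenius powers of closed spaces}\label{sec:frob}

In this section, $\K$ is a perfect field of characteristic $\ell>0$,
and $q>1$ is a power of $\ell$. Any $h$ in $R$ can be written in a
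unique way as
\[ h=\sum_{\alpha\in\{0,\dots,q-1\}^n} h_\alpha^q\,X^\alpha, \]
with $h_\alpha$ in $R$; we call the $h_\alpha$'s the {\em components}
of $h$. Distinct summands have no monomial in common, so that
\begin{equation}\label{eq:degcomp}
  q\deg(h_\alpha)+|\alpha|\le\deg(h).
\end{equation}
For a space $E$ closed in degree $D$, we let $E^{[q]}$ be the set of
polynomials all of whose components are in $E$. It is a $\K$-vector
space.

\begin{prop}\label{prop:frob}
  With notation as above, the following holds.
  \begin{enumerate}
  \item If $f$ is in $E$, then $f^q$ is in $E^{[q]}$.
  \item If $h$ is in $E^{[q]}$, $a$ is in $R$ and $\deg(ah)<q(D+1)$,
    then $ah$ is in $E^{[q]}$.
  \item The space $E^{[q]}$ is stable under the partial derivatives
    $\partial/\partial X_j$.
  \item If $g^qh$ is in $E^{[q]}$, then $gh_\alpha$ is in $E$ for all
    $\alpha$. If in addition $h$ is non-zero of degree less than $q$,
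    then $g$ is in $E$.
  \end{enumerate}
\end{prop}
\begin{proof}
  The first claim is clear. For the second one, we may suppose that
  $a$ and $h$ are non-zero. Let $X^\beta$ be a monomial of $a$, and
  write $\alpha+\beta=q\gamma+\alpha'$, with $\alpha'$ in
  $\{0,\dots,q-1\}^n$. The polynomial
  \[ X^\beta\cdot h_\alpha^qX^\alpha=(X^\gamma h_\alpha)^q X^{\alpha'} \]
  has degree at most $\deg(a)+\deg(h)<q(D+1)$, by~\eqref{eq:degcomp}.
  Hence $X^\gamma h_\alpha$ has degree at most $D$, and it belongs to
  $E$ since $E$ is closed. Summing over $\alpha$ and $\beta$ proves
  the claim.

  The third claim holds because $q$-th powers have zero derivatives.
  Finally, the components of $g^qh$ are the polynomials $gh_\alpha$,
  and if $h$ is non-zero of degree less than $q$, one of the
  $h_\alpha$'s is a non-zero constant.
\end{proof}

We will repeatedly use the following consequence of the first two
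items: if $f$ is in $E$, every multiple of $f^q$ of degree less than
$q(D+1)$ is in $E^{[q]}$.

\section{Arbitrary ideals}\label{sec:arbitrary}

\subsection{Integral closure}

We first prove Theorem~\ref{theo:BS}. Let $D\ge\mu d$, let $E$ be a
space closed in degree $D$ that contains $F$, and let $g$ be in
$\overline{I^\mu}\cap R_D$. We have to show that $g$ is in $E$.

We may suppose that $\K$ is algebraically closed. Take $Q$ as in
Lemma~\ref{lem:reduction}; its entries are in $E$ and have degree at
most $d$. Since $g$ is integral over $\langle Q\rangle^\mu$, there is
an identity
\begin{equation}\label{eq:integral}
  g^r=\sum_{i=1}^r\ \sum_{|\lambda|=\mu i} a_\lambda\, Q^\lambda g^{r-i}.
\end{equation}
Let $B$ bound the degrees of the $a_\lambda$'s. From now on, we use
nothing but this identity, the degree bounds, and the fact that $E$
is closed and contains $Q$. By Lemma~\ref{lem:modp}, we may thus
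suppose that $\K$ is perfect of positive characteristic. We may also
suppose that $g$ is non-zero. Choose a power $q$ of the
characteristic such that $q>rD+B$.

\begin{lemma}
  For $0\le j\le q+r$ and $|\nu|=\mu(q+r-j)$, the polynomial
  $g^jQ^\nu$ is in $E^{[q]}$.
\end{lemma}
\begin{proof}
  Since $\deg(g)\le D$ and $\mu d\le D$, all these polynomials have
  degree at most $(q+r)D$. Their products by the $a_\lambda$'s
  therefore have degree less than $q(D+1)$.

  We use induction on $j$. If $j<r$, then $|\nu|\ge\mu q$, so
  $\nu_i\ge q$ for some $i$. Then $g^jQ^\nu$ is a multiple of
  $Q_i^q$, and it belongs to $E^{[q]}$. If $j\ge r$,
  multiplying~\eqref{eq:integral} by $g^{j-r}Q^\nu$ gives
  \[
  g^jQ^\nu=\sum_{i=1}^r\ \sum_{|\lambda|=\mu i} a_\lambda\, g^{j-i}Q^{\nu+\lambda}.
  \]
  Here $|\nu+\lambda|=\mu(q+r-(j-i))$, so $g^{j-i}Q^{\nu+\lambda}$ is
  in $E^{[q]}$ by induction. By Proposition~\ref{prop:frob}(2), so is
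  its product by $a_\lambda$.
\end{proof}

For $j=q+r$, the lemma says that $g^qg^r$ is in $E^{[q]}$. Since
$g^r$ is non-zero of degree at most $rD<q$,
Proposition~\ref{prop:frob}(4) shows that $g$ is in $E$. This proves
Theorem~\ref{theo:BS}. We record the particular case $g=1$, which
will be needed in Section~\ref{sec:smooth}.

\begin{corollary}\label{coro:unit}
  Let $\delta\ge1$ and let $T$ be closed in degree $(n+1)\delta$. If
  $T$ contains polynomials of degree at most $\delta$ that generate
  the unit ideal, then $1$ is in $T$.
\end{corollary}

\subsection{Radicals and moment matrices}

Theorem~\ref{theo:moment} will follow from a statement that holds
over any field.

\begin{prop}\label{prop:sat}
  Let $g$ be in $\sqrt I\cap R_k$, and let $T$ be a space closed in
  degree $D=k+\mu d$ that contains $F$. Suppose that for all $h$ in
  $R_{\mu d}$, $gh\in T$ implies $h\in T$. Then $1$ is in $T$.
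\end{prop}
\begin{proof}
  The assumption says that multiplication by $g$ induces an injective
  map
  \[ R_{\mu d}/(T\cap R_{\mu d})\longrightarrow R_D/T. \]
  This remains true after a field extension, so we may suppose $\K$
  algebraically closed. Taking $Q$ as in Lemma~\ref{lem:reduction},
  we obtain an identity $g^r=a_1Q_1+\cdots+a_\mu Q_\mu$; let $B$
  bound the degrees of the $a_i$'s.

  In characteristic zero, write the matrix of the map above on the
  bases formed by the monomials that are not pivots, and apply
  Lemma~\ref{lem:modp}, with $\gamma$ a non-zero maximal minor of
  this matrix. The reduced map is still injective. Hence, in all
  cases, we may suppose $\K$ perfect of positive characteristic. Let
  $q>\max(r,B)$ be a power of the characteristic.

  We prove that $Q^\nu$ is in $T^{[q]}$ for $|\nu|\le\mu q$, by
  decreasing induction on $|\nu|$; the case $\nu=0$ is the conclusion
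  we want. For $|\nu|=\mu q$, $Q^\nu$ is a multiple of some $Q_i^q$
  and has degree at most $qD$, so the claim holds. For $|\nu|<\mu q$,
  we write
  \[ g^qQ^\nu=\sum_{i=1}^\mu a_i\,g^{q-r}\,Q^{\nu+\bm e_i}. \]
  Each term on the right has degree at most $B+qD<q(D+1)$, so it is
  in $T^{[q]}$, by induction and Proposition~\ref{prop:frob}(2). By
  item (4) of that proposition, $gh$ is in $T$ for every component
  $h$ of $Q^\nu$. These components have degree at most $\mu d$, so
  our assumption shows that they are in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:moment}]
  Let $M=\{h\in R_t\mid L(h^2)=0\}$. By the Cauchy--Schwarz
  inequality, $M$ is the kernel of the bilinear form $(h,h')\mapsto
  L(hh')$ on $R_t$. If $h$ is in $M$ and has degree at most $t-2$,
  then $L((X_jh)^2)=L(h\cdot X_j^2h)=0$. It follows that $E=M\cap
  R_{t-1}$ is closed in degree $t-1$; it contains $F$ by assumption.

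  Let $g$ be in $\sqrt I\cap R_k$. Since $t-1\ge 2k+\mu d$, the space
  $T=(E:g)_{k+\mu d}$ is closed in degree $k+\mu d$ and contains $F$.
  Suppose that $h$ is in $R_{\mu d}$ and that $gh$ is in $T$. Then
  $g^2h$ is in $M$, so that $L((gh)^2)=L(g^2h\cdot h)=0$, which means
  that $h$ is in $T$. Proposition~\ref{prop:sat} now shows that $1$
  is in $T$, that is, $L(g^2)=0$.
\end{proof}

\begin{corollary}\label{coro:real}
  With notation as in Theorem~\ref{theo:moment}, choose $L$ such that
  the kernel $M$ of its bilinear form has minimal dimension. If
  $V\cap\R^n$ is Zariski dense in $V$, then $M\cap R_k$ is the space
  of all polynomials in $R_k$ that vanish on $V\cap\R^n$.
\end{corollary}
\begin{proof}
  By density, these polynomials are the elements of $\sqrt I\cap
  R_k$, so they are in $M$. Conversely, if some $h$ in $M$ did not
  vanish at a point $\xb$ of $V\cap\R^n$, adding the evaluation at
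  $\xb$ to $L$ would give an admissible form with a smaller kernel.
\end{proof}

\section{Smooth algebraic sets}\label{sec:smooth}

We now prove the two degree bounds in Theorem~\ref{theo:main}. Since
$E_D(F)$ is contained in $I$, only one inclusion has to be
established.

\subsection{Complete intersections}

\begin{prop}\label{prop:ci}
  Suppose that $\K$ has characteristic zero and that $\jac(F)$ has
  rank $p$ at all points of $V$. For $k\ge d$ and $D=k+(p-1)d$, the
  space $E_D(F)$ contains $I\cap R_k$.
\end{prop}

Put $E=E_D(F)$, and take $g=a_1f_1+\cdots+a_pf_p$ of degree at most
$k$. By assumption, the $p$-minors of $\jac(F)$ generate the unit
ideal modulo $I$. By Cramer's rule, $\jac(F)$ then has a right
inverse modulo $I$. The columns of this inverse define derivations
$\xi_1,\dots,\xi_p$ of $R$, with polynomial coefficients, such that
\begin{equation}\label{eq:xi}
  \xi_i(f_j)=\delta_{i,j}+\sum_{s=1}^p c_{i,j,s}f_s
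\end{equation}
for some $c_{i,j,s}$ in $R$, where $\delta_{i,j}$ is Kronecker's
symbol. Let $B\ge1$ bound the degrees of the $a_i$'s, of the
$c_{i,j,s}$'s and of the coefficients of the $\xi_i$'s.

By Lemma~\ref{lem:modp}, it is enough to deduce $g\in E$ from these
identities when $\K$ is a finite field of characteristic $\ell>B$. We
do so in two steps, with $q=\ell$. In the first one, we exchange
factors $f_i$ for factors $g$.

\begin{lemma}\label{lem:exchange}
  For $0\le j\le\ell$ and $|\nu|=p(\ell-1)+1-j$, the polynomial
  $g^jF^\nu$ is in $E^{[\ell]}$.
\end{lemma}
\begin{proof}
  Since $k\ge d$, all these polynomials have degree at most
  \[ \ell k+(p-1)(\ell-1)d\le\ell D. \]
  For $j=0$, some $\nu_i$ is at least $\ell$, so $F^\nu$ is a
  multiple of $f_i^\ell$ and the claim holds. For $j>0$, we have
  \[ g^jF^\nu=\sum_{i=1}^p a_i\,g^{j-1}F^{\nu+\bm e_i}, \]
  and each term has degree at most $B+\ell D<\ell(D+1)$. We conclude
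  by induction on $j$, using Proposition~\ref{prop:frob}(2).
\end{proof}

In the second step, we remove the remaining factors $f_i$ by
differentiation. This leaves $g^\ell$ untouched.

\begin{lemma}\label{lem:descent}
  For $|\nu|\le(p-1)(\ell-1)$, the polynomial $g^\ell F^\nu$ is in
  $E^{[\ell]}$.
\end{lemma}
\begin{proof}
  Again, all these polynomials have degree at most $\ell D$. We use
  decreasing induction on $|\nu|$. The initial case
  $|\nu|=(p-1)(\ell-1)$ is Lemma~\ref{lem:exchange} with $j=\ell$.

  Suppose that $|\nu|<(p-1)(\ell-1)$. Then $\nu_i\le\ell-2$ for some
  $i$, so that $\nu_i+1$ is non-zero in $\K$. Put $\nu'=\nu+\bm e_i$.
  Since $\xi_i(g^\ell)=0$, Eq.~\eqref{eq:xi} gives
  \[
  \xi_i(g^\ell F^{\nu'})=(\nu_i+1)\,g^\ell F^\nu
  +\sum_{j:\,\nu'_j>0}\ \sum_{s=1}^p \nu'_j\,c_{i,j,s}\,
  g^\ell F^{\nu'-\bm e_j+\bm e_s}.
  \]
  The exponents $\nu'$ and $\nu'-\bm e_j+\bm e_s$ all have sum
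  $|\nu|+1$, so the induction assumption applies to them. Since
  $B<\ell$, items (2) and (3) of Proposition~\ref{prop:frob} show
  that the left-hand side and the double sum are in $E^{[\ell]}$.
  Hence, so is $g^\ell F^\nu$.
\end{proof}

For $\nu=0$, we obtain that $g^\ell$ is in $E^{[\ell]}$, so $g$ is in
$E$. Proposition~\ref{prop:ci} is proved.

\begin{remark}\label{rk:sharp}
  A degree of order $pd$ is needed. Take $f_i=X_i^d$ for $i<p$ and
  $f_p=(1+X_1+\cdots+X_{p-1})^d$; then $V$ is empty, so the Jacobian
  condition holds. Let $S$ be the quotient of $\K[X_0,\dots,X_{p-1}]$
  by the homogenized equations. By Stanley's Lefschetz theorem for
  monomial complete intersections~\cite{St80}, multiplication by
  $X_0$ is injective from $S_{j-1}$ to $S_j$ for $j\le p(d-1)/2$. For
  $d\le D\le p(d-1)/2$, the space $f_1R_{D-d}+\cdots+f_pR_{D-d}$ is
  therefore closed in degree $D$, and it does not contain $1$.
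\end{remark}

\subsection{The general case}\label{ssec:general}

The second bound in Theorem~\ref{theo:main} is the case $\delta=cd$
of the following proposition.

\begin{prop}\label{prop:smooth}
  Let $\K$ be any field, and suppose that all $f_i$'s have degree at
  most $\delta\ge1$. Suppose also that at each point $\xb$ of $V$,
  the ideal $I$ is locally generated by some of the $f_i$'s, whose
  gradients at $\xb$ are linearly independent and whose degrees add
  up to at most $\delta$. Then for $D=k+(n+1)\delta$, the space
  $E_D(F)$ contains $I\cap R_k$.
\end{prop}
\begin{proof}
  We may suppose $\K$ algebraically closed. Put $E=E_D(F)$ and take
  $g$ in $I\cap R_k$.

  \smallskip\noindent{\em Step 1: Reduction to positive
    characteristic.} For $\xb$ in $V$, let $G_\xb$ be the set of
  indices of the local generators. There exist a maximal minor
  $\Delta_\xb$ of their Jacobian matrix and a polynomial $h_\xb$,
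  both non-zero at $\xb$, together with an identity
  \begin{equation}\label{eq:local}
    h_\xb\, g=\sum_{i\in G_\xb}a_{\xb,i}f_i.
  \end{equation}
  By the Nullstellensatz, there is a finite subset $P$ of $V$ and an
  identity
  \begin{equation}\label{eq:cover}
    1=\sum_{i=1}^p b_if_i+\sum_{\xb\in P}b_\xb\, h_\xb\Delta_\xb.
  \end{equation}
  From now on, $P$ serves only as a set of indices, and we use no
  property of $F$ other than these identities and the degree bounds.
  By Lemma~\ref{lem:modp} and a further field extension, we may
  suppose $\K$ algebraically closed of positive characteristic. Let
  $B$ bound the degrees of the $h_\xb$'s and the $a_{\xb,i}$'s, for
  $\xb$ in $P$, and let $q>B+\delta$ be a power of the
  characteristic.

  \smallskip\noindent{\em Step 2: Multipliers of small degree.} The
  space $T=(E:g)_{(n+1)\delta}$ is closed in degree $(n+1)\delta$ and
  contains $F$. For $\xb$ in $P$, put
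  \[ u_\xb=\prod_{i\in G_\xb}f_i \quad\text{and}\quad
     w_\xb=h_\xb\,u_\xb^{q-1}. \]
  Eq.~\eqref{eq:local} gives
  \[ g^qw_\xb=\sum_{i\in G_\xb}a_{\xb,i}\,g^{q-1}\,f_i\,u_\xb^{q-1}. \]
  The term of index $i$ is a multiple of $f_i^q$, of degree at most
  $B+q(k+\delta)<q(D+1)$. Thus $g^qw_\xb$ is in $E^{[q]}$. Since
  $\deg(w_\xb)<q(\delta+1)$, the components of $w_\xb$ have degree at
  most $\delta$, and by Proposition~\ref{prop:frob}(4) they belong to
  $T$.

  \smallskip\noindent{\em Step 3: These multipliers have no common
    zero with $F$.} Let $\bm y$ be a zero of $F$.
  By~\eqref{eq:cover}, there is $\xb$ in $P$ such that
  $h_\xb\Delta_\xb$ does not vanish at $\bm y$. The linear parts at
  $\bm y$ of the $f_i$'s, for $i$ in $G_\xb$, are then linearly
  independent. Call them $Y_1,\dots,Y_s$, and complete them to affine
  coordinates $Y_1,\dots,Y_n$ centered at $\bm y$.

  If all components of $w_\xb$ vanished at $\bm y$, then $w_\xb$
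  would be in the ideal $\langle Y_1^q,\dots,Y_n^q\rangle$. This is
  not the case, since in these coordinates its homogeneous part of
  lowest degree is $h_\xb(\bm y)(Y_1\cdots Y_s)^{q-1}$.

  \smallskip
  As a result, $T$ contains polynomials of degree at most $\delta$
  that generate the unit ideal. By Corollary~\ref{coro:unit}, $1$ is
  in $T$, so $g$ is in $E$.
\end{proof}

\section{Singular algebraic sets}\label{sec:singular}

\subsection{An exponential lower bound}

In this subsection, we prove Theorem~\ref{theo:lower}. We take a
prime ideal with many generators of the same degree, and we mix these
generators by means of a matrix of determinant one.

Given signs $\epsilon=(\epsilon_1,\dots,\epsilon_{r-1})$ and two
variables $S,T$, let $\bm M(\epsilon)$ be the $r\times r$ tridiagonal
matrix with $1$ at entry $(i,i)$, $S$ at entry $(i,i+1)$ and
$\epsilon_iT$ at entry $(i+1,i)$. The choice of signs below is the
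paper-folding pattern known from continued fractions~\cite{vdPS92}.

\begin{lemma}\label{lem:fold}
  For $r=2^m-1$, with $m\ge1$, there exists $\epsilon$ such that
  $\det(\bm M(\epsilon))=1$.
\end{lemma}
\begin{proof}
  For $m=1$, take the empty sequence. If $\epsilon$ is suitable for
  $m$, let $\epsilon'$ consist of $\epsilon$, followed by $1,-1$,
  followed by $\epsilon$ in reverse order. Let $\chi$ be the
  determinant of $\bm M(\epsilon)$ deprived of its last row and
  column. The determinant of a tridiagonal matrix with unit diagonal
  depends only on the sequence of products of opposite off-diagonal
  entries, and it is unchanged when this sequence is reversed.
  Expanding along the middle row, we thus find $\det(\bm
  M(\epsilon'))=1-ST\chi+ST\chi=1$.
\end{proof}

Fix $m\ge 2$, and let $g_1,\dots,g_p$, with $p=\binom{2m}{m}$, be the
maximal minors of the $m\times 2m$ Hankel matrix $(Z_{i+j-1})$ in the
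variables $\bm Z=Z_1,\dots,Z_{3m-1}$. By~\cite[Proposition~6.3 and
  Theorem~6.4]{Ei05}, they generate a prime Cohen--Macaulay ideal,
which is resolved by the Eagon--Northcott complex. In particular,
they are linearly independent over $\K$, and thus over $\K[S,T]$. Let
$I$ be the ideal they generate in $R=\K[S,T,\bm Z]$; it is prime and
Cohen--Macaulay as well.

Take $r=2^m-1\le p$ and $\epsilon$ as in Lemma~\ref{lem:fold}. We
define $F$ by
\[
[f_1~\cdots~f_r]^t=\bm M(\epsilon)\,[g_1~\cdots~g_r]^t,
\qquad f_i=g_i \ \text{ for } i>r.
\]
These polynomials have degree at most $m+1$, and they generate $I$.

\begin{lemma}\label{lem:nofall}
  Let $a_1,\dots,a_p$ be in $\K[S,T]$, with $a_1,\dots,a_r$ not all
  zero, and let $j$ be the maximal degree of $a_1,\dots,a_r$. If
  $j<(r-1)/2$, then $a_1f_1+\cdots+a_pf_p$ has degree at least
  $m+1+j$.
\end{lemma}
\begin{proof}
  For $1\le i\le r$, let $b_i$ be the homogeneous part of degree $j$
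  of $a_i$, and put $b_0=b_{r+1}=0$ and $\epsilon_r=1$. If the claim
  fails, then the coefficients of $g_1,\dots,g_r$ in the sum have no
  term of degree $j+1$, that is,
  \[ S\,b_{i-1}+\epsilon_iT\,b_{i+1}=0,\qquad i=1,\dots,r. \]
  These relations force $b_i=0$ for even $i$, and $b_{2s+1}=\pm
  (S/T)^sb_1$. Hence $b_1$ is non-zero and divisible by
  $T^{(r-1)/2}$, a contradiction.
\end{proof}

Suppose that $m+1\le D<m+2^{m-1}$, so that $D-m-1<(r-1)/2$. Let $E$
be the space of all $h$ in $R_D$ that have no term of degree less
than $m$ in $\bm Z$, and whose part of degree $m$ in $\bm Z$ can be
written $a_1f_1+\cdots+a_pf_p$, with all $a_i$'s in $\K[S,T]$ and
$\deg(a_i)\le D-m-1$ for $i\le r$.

This space contains $F$, and we claim that it is closed in degree
$D$. Indeed, take $h$ in $E$ of degree less than $D$. By
Lemma~\ref{lem:nofall}, we then have $\deg(a_i)\le D-m-2$ for $i\le
r$, so $Sh$ and $Th$ are in $E$. The products $Z_ih$ are in $E$ too,
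since they have no term of degree at most $m$ in $\bm Z$.

Finally, if $g_1$ were in $E$, the same lemma would give
$a_1=\cdots=a_r=0$, so that $g_1$ would be a combination of
$g_{r+1},\dots,g_p$ over $\K[S,T]$. This is impossible. Hence $g_1$
is not in $E_D(F)$, which proves Theorem~\ref{theo:lower}.

\subsection{Adding one variable}

The obstruction above disappears if we first remove the singular
locus, at the price of one new variable $Y$ and one new equation.

\begin{corollary}\label{coro:radical}
  Suppose that $\K$ is algebraically closed, that $I$ is radical, and
  that $V$ is equidimensional of codimension $c\ge 1$. Let $h$ be a
  $\K$-linear combination of the $c$-minors of $\jac(F)$ that does
  not vanish identically on any component of $V$. Then for
  $D=k+2(n+2)cd$,
  \[ I\cap R_k=E_D(F,\,1-Yh)\cap R_k. \]
\end{corollary}
\begin{proof}
  Since $I$ is radical, $h$ is not a zero-divisor modulo $I$, so that
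  $\langle F,1-Yh\rangle\cap R=I$. At a zero of $(F,1-Yh)$, some
  $c$-minor of $\jac(F)$ is non-zero. The corresponding $c$
  equations, together with $1-Yh$, have independent gradients. They
  generate the ideal locally, since both define sets of codimension
  $c+1$ there. Their degrees add up to at most $cd+c(d-1)+1\le 2cd$,
  so we can apply Proposition~\ref{prop:smooth} in $n+1$ variables,
  with $\delta=2cd$.
\end{proof}

By the Jacobian criterion, a generic linear combination of the minors
is a suitable choice for $h$.

\section{Analysis of the algorithm}\label{sec:algo}

\subsection{Description of the pseudocode and cost}

Algorithm~\ref{alg:1} is the standard procedure for computing
$E_D(F)$, as in~\cite{CEI96,HKY15}. It uses the monomial order fixed
in Section~\ref{sec:prelim}.

\begin{algorithm}[!h]
  \caption{Elimination with degree falls\label{alg:1}}
  \KwIn{$F=(f_1,\dots,f_p)$ in $R_d^p$, and integers $D\ge k\ge d$.}
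  \KwOut{A basis of $E_D(F)\cap R_k$.}
  \nl Let $\mathcal B$ be empty, and let $\mathcal L$ be the list $f_1,\dots,f_p$\;
  \nl \While{$\mathcal L$ is not empty}{
    \nl Remove a polynomial $h$ from $\mathcal L$\;
    \nl Subtract scalar multiples of elements of $\mathcal B$ from $h$, until
    $h$ is zero or its leading monomial is not that of an element of $\mathcal B$\;
    \nl If $h\ne0$, add $h$ to $\mathcal B$; if moreover $\deg(h)<D$, add
    $X_1h,\dots,X_nh$ to $\mathcal L$\;
  }
  \nl \Return the elements of $\mathcal B$ of degree at most $k$.
\end{algorithm}

All polynomials that appear are in $E_D(F)$. The elements of
$\mathcal B$ have distinct leading monomials, so for any $j$, those
of degree at most $j$ span the part of degree at most $j$ of the span
of $\mathcal B$. Upon termination, this span is therefore closed in
degree $D$. As it contains $F$, it is equal to $E_D(F)$.

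The set $\mathcal B$ has at most $N=\binom{n+D}{n}$ elements, so at
most $p+nN$ polynomials ever enter $\mathcal L$. Each of them is
reduced at Step~4 in $O(N^2)$ operations. Together with
Propositions~\ref{prop:ci} and~\ref{prop:smooth}, this proves
Theorem~\ref{theo:main}.

\subsection{Equations of polar varieties}

We finally return to the setting of~\cite{EGS}. Take $\K=\C$, and
suppose that $\jac(F)$ has rank $p$ on $V$. For $1\le i\le n-p+1$,
let $\jac(F,i)$ consist of the last $n-i$ columns of $\jac(F)$. The
{\em polar variety} $W(i,F)$ is the set of points of $V$ where this
matrix has rank less than $p$. For $\bm u$ in $\C^p$, the associated
{\em Lagrange system} is
\[
\mathfrak L(i,F,\bm u)=\big(F,\ [L_1~\cdots~L_p]\cdot\jac(F,i),\
u_1L_1+\cdots+u_pL_p-1\big).
\]
It consists of $n+p-i+1$ polynomials of degree at most $d$ in
$X_1,\dots,X_n,L_1,\dots,L_p$.

\begin{corollary}\label{coro:polar}
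  After a generic linear change of coordinates, and for a generic
  $\bm u$, the following holds for all $k\ge d$, with
  $D=k+(n+p-i)d$. The polynomials of degree at most $k$ that vanish
  on $W(i,F)$ are exactly the elements of $E_D(\mathfrak L(i,F,\bm
  u))$ of degree at most $k$ that do not involve $L_1,\dots,L_p$.
\end{corollary}
\begin{proof}
  In generic coordinates, the Jacobian matrix of $\mathfrak L(i,F,\bm
  u)$ has full rank $n+p-i+1$ at all zeros of this system, by
  \cite[Proposition~6.1 and proof of Lemma~7.2]{EGS}. In particular,
  the system generates a radical ideal. For generic $\bm u$, the
  Zariski closure of the projection of its zero-set is $W(i,F)$,
  by~\cite[Proposition~3.1]{EGS}. The ideal of $W(i,F)$ is thus
  $\langle\mathfrak L(i,F,\bm u)\rangle\cap\C[X_1,\dots,X_n]$, and we
  conclude by Proposition~\ref{prop:ci}.
\end{proof}

\end{document}
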